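\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{NB}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\title[Two-bridge knots and area rigidity]{Two-bridge knots and area rigidity of positively curved three-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov conjectured that metrics with positive curvature operator are area-extremal for scalar curvature. This is open on spheres of dimension $4k+3$. In the known cases, the Levi-Civita connection can be deformed into a flat connection while its curvature stays bounded by the scalar curvature. We show that on $S^3$ such a deformation need not exist, even if the bound is relaxed by an arbitrary constant factor, and we prove the conjecture, with rigidity, on an open set of metrics for which it does not exist. More generally, we prove area rigidity near smoothings of the spherical cone metrics of angle at most $\pi$ along every hyperbolic two-bridge knot. An arc of $\SU(2)$ representations of the knot group takes over the role of the flat connections. The general conjecture is not settled here.
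\end{abstract}
\maketitle

\section{Preliminaries}

\subsection{Introduction}
A smooth map $f:M\to N$ of Riemannian manifolds is \emph{area non-increasing} if $\|\Lambda^2df\|\leq1$. Llarull proved in 1998 that such a map from a closed spin manifold to the round sphere of dimension at least $3$ is an isometry as soon as
\begin{equation}\label{eq:comp}
\deg f\neq0,\qquad \Scal_M\ \geq\ \Scal_N\circ f
\end{equation}
\cite{Ll98}. We call $N$ \emph{area-extremal} if (\ref{eq:comp}) forces $\Scal_M=\Scal_N\circ f$ for all area non-increasing maps from closed connected spin manifolds. A simply connected $N$ is \emph{area-rigid} if (\ref{eq:comp}) even forces $f$ to be an isometry. Goette and Semmelmann established area-extremality for all $N$ with non-negative curvature operator and non-zero Euler characteristic, and they obtained a result in dimension $4k+1$ from a mod $2$ index \cite{GS02}. Gromov conjectured that a positive curvature operator is always sufficient (\cite{Gr17}, \cite{Gr19}). In dimension $4k+3$ neither index is available, and the conjecture is open already for metrics of positive sectional curvature on $S^3$.

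The odd-dimensional spheres treated in the literature are the convex hypersurfaces of Euclidean space. Gromov discusses them in \cite{Gr19}, and Li, Su and Wang gave a proof by spectral flow \cite{LSW23}; see also \cite{B24} for the round sphere. Products of convex hypersurfaces (\cite{LZ26}, \cite{FSS26}) and compact symmetric spaces \cite{S26} followed recently. For a convex hypersurface, the Gauss map provides a path of connections on the spinor bundle that starts at a flat connection, passes through the Levi-Civita connection, and ends at a second flat connection. All along this path, the curvature term of the twisted Dirac operator is bounded by the scalar curvature.

An abstract metric has no Gauss map, but the path is an intrinsic object. The obvious approach to Gromov's conjecture is therefore to construct it for every positively curved metric. We show that this is impossible: on $S^3$, the Levi-Civita connection can be cut off from all flat $\SU(2)$ connections. We also show that the conjecture can be proved in spite of this. It suffices that the two halves of the path meet again up to gauge equivalence, and they may do so far away from any flat connection.

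\subsection{Outline}
Section 2 introduces connections whose curvature is dominated by the scalar curvature. Theorem \ref{thm:crit} reduces the area rigidity of a metric on $S^3$ to the problem of joining two connections with opposite skew torsion through strictly dominated ones. The idea of forcing a zero mode by a loop of connections is due to Vafa and Witten \cite{VW84}, and it is used for scalar curvature in \cite{LSW23}.

Section 3 solves this joining problem for metrics obtained by smoothing a spherical cone metric along a knot. We translate it into a question about $\SU(2)$ representations of the knot group (Theorem \ref{thm:knot}) and answer that question for all hyperbolic two-bridge knots (Theorem \ref{thm:twobridge}). The existence of the cone metrics is quoted from the literature.

In Section 4 we specialize to the figure-eight knot and prove the main result, Theorem \ref{thm:main}. For every $\lambda\geq1$, it yields an open set of area-rigid metrics of positive curvature whose Levi-Civita connection cannot be joined to a flat one, even if the curvature bound is multiplied by $\lambda$. By Corollary \ref{cor:gauss}, these metrics admit no map to the round sphere that satisfies the estimate of a Gauss map. We neither prove nor disprove Gromov's conjecture for arbitrary positively curved metrics on $S^3$.

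\section{The general construction}

\subsection{Dominated connections}
Let $(N,g)$ be a Riemannian spin $3$-manifold with spinor bundle $\Sigma$. We normalize Clifford multiplication by
\[
X\cdot Y\cdot\psi=-g(X,Y)\psi+(X\times Y)\cdot\psi
\]
and put $c(X):=\frac12X\cdot$. Then $[c(X),c(Y)]=c(X\times Y)$. On $\su(2)$ we use the Euclidean norm $|\xi|:=2\|\xi\|$, where $\|\cdot\|$ is the operator norm. Thus $c:TN\to\su(\Sigma)$ is an isometry.

A \emph{connection} will mean a smooth $\SU(2)$ connection on a rank two bundle, and paths of connections are continuous in the $C^1$ topology. Such a bundle over a $3$-manifold is trivial, so we may identify it with $\Sigma$. The curvature is a linear map $F:\Lambda^2T_xN\to\su(2)$ at each point, and $|F|_1$ denotes the sum of its singular values. For every orthonormal basis,
\begin{equation}\label{eq:columns}
|F|_1\ \leq\ \sum_{i<j}|F(e_i,e_j)|,
\end{equation}
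and equality holds for a suitable basis.

\begin{dfn}
A connection is \emph{dominated} if $|F|_1\leq\frac12\Scal$ everywhere, and \emph{strictly dominated} if $|F|_1<\frac12\Scal$ everywhere. We write $\nabla\sim\nabla'$ if a path of strictly dominated connections leads from $\nabla$ to a gauge transform of $\nabla'$. This is an equivalence relation on strictly dominated connections.
\end{dfn}

\begin{lem}\label{lem:lich}
Let $N$ be closed and let $D^\nabla$ be the Dirac operator twisted by $\nabla$. If $\nabla$ is dominated, every element of $\ker D^\nabla$ is parallel. If $\nabla$ is strictly dominated, then $\ker D^\nabla=0$.
\end{lem}
\begin{proof}
By the Schr\"odinger-Lichnerowicz formula, $(D^\nabla)^2$ is the sum of the connection Laplacian and
\[
\tfrac14\Scal+\sum_{i<j}e_i\cdot e_j\cdot\otimes F(e_i,e_j).
\]
In a basis realizing equality in (\ref{eq:columns}), the last sum has operator norm at most $\frac12|F|_1$. Integration gives both claims.
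\end{proof}

The Levi-Civita connection $\nabla^g$ on $\Sigma$ has curvature $F(X,Y)=-c(\RR(X\times Y))$. Here $\RR$ is the curvature operator, viewed as a symmetric endomorphism of $TN$. Its eigenvalues $K_1,K_2,K_3$ are sectional curvatures, and $\tr\RR=\frac12\Scal$. For a symmetric endomorphism field $B$, define endomorphisms $\cof B$ and $dB$ by
\[
(\cof B)(X\times Y)=BX\times BY,\qquad dB(X\times Y)=(\nabla^g_XB)Y-(\nabla^g_YB)X.
\]
The connection $\nabla^g_X+c(BX)$ then has curvature
\begin{equation}\label{eq:curv}
F(X,Y)\ =\ -c\big((\RR-\cof B-dB)(X\times Y)\big).
\end{equation}
We mainly need the family
\[
\nabla^t_X\ :=\ \nabla^g_X+t\,c(X),\qquad t\in\R.
\]
On $TN$, these are the metric connections with skew torsion $2t\,X\times Y$. On spinors, they are induced by the Levi-Civita connection of the cone $dr^2+t^2r^2g$ \cite{B93}. By (\ref{eq:curv}), the curvature of $\nabla^t$ satisfies
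\begin{equation}\label{eq:Ft}
|F^t|_1\ =\ \sum_{i=1}^3|K_i-t^2|.
\end{equation}
If all $K_i$ are positive, $\nabla^0$ is therefore dominated, and $\nabla^t$ is strictly dominated for $0<t^2<2\min K_i$.

\subsection{A criterion for area rigidity}
We use the following form of the index theorem.

\begin{thm}[{\cite[\S7]{APS76}}]\label{thm:aps}
Let $M$ be a closed spin manifold of odd dimension. Consider a path of unitary connections on a bundle $E\to M$ whose end points differ by a gauge transformation $u$, and let $E_u\to M\times S^1$ be the bundle glued by $u$. Up to a universal sign, the spectral flow of the twisted Dirac operators is $\int_{M\times S^1}\hat A(M)\,\mathrm{ch}(E_u)$. In particular, it is $\pm\deg u$ if $\dim M=3$ and $u:M\to\SU(2)$.
\end{thm}

\begin{thm}\label{thm:crit}
Let $g$ be a metric on $S^3$ with sectional curvature greater than $\frac12$, and assume $\nabla^1\sim\nabla^{-1}$. Then all metrics in a $C^2$ neighbourhood of $g$ are area-rigid.
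\end{thm}

Under these hypotheses, we can follow $\nabla^t$ from $t=-1$ to $t=1$ and continue through strictly dominated connections to $u^*\nabla^{-1}$, for some $u:S^3\to\SU(2)$. We call this path the \emph{loop} of $g$. It is strictly dominated except at $t=0$, where it passes through $\nabla^g$. We begin by computing its degree.

\begin{lem}\label{lem:degree}
The gauge transformation of the loop satisfies $\deg u=\pm1$.
\end{lem}
\begin{proof}
We determine the spectral flow on $(S^3,g)$ itself. By Lemma \ref{lem:lich}, a kernel occurs only at $t=0$, and it consists of the parallel sections of $\Sigma\otimes\Sigma=\Lambda^2\Sigma\oplus S^2\Sigma$. The bundle $S^2\Sigma\cong TS^3\otimes\C$ has none, because $\RR>0$. The kernel is thus spanned by a parallel section $\psi_0$ of $\Lambda^2\Sigma$. Since $c(X)$ is trace free, $c(X)\otimes1+1\otimes c(X)$ annihilates $\psi_0$. This gives $(e_i\cdot\otimes\, c(e_i))\psi_0=\frac12\psi_0$ for each $i$, and hence
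\[
D^{\nabla^t}\psi_0\ =\ \tfrac32\,t\,\psi_0.
\]
The spectral flow is $1$, and Theorem \ref{thm:aps} applies.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:crit}$]
Let $f:M\to(S^3,g)$ be area non-increasing and satisfy (\ref{eq:comp}). The pull-back of a connection has curvature $F\circ\Lambda^2df$, and $|F\circ\Lambda^2df|_1\leq|F|_1$. Pull-back by $f$ therefore preserves domination and strict domination.

The pull-back of the loop has spectral flow $\pm\deg(u\circ f)\neq0$, so one of its Dirac operators has a kernel. By Lemma \ref{lem:lich}, this happens at $f^*\nabla^g$, and the kernel contains a parallel section without zeros. The estimate in the proof of that lemma must then be an equality at every point, so
\[
\tfrac12\Scal_M\ =\ |\RR\circ\Lambda^2df|_1\ =\ \tr\RR .
\]
Write $|\RR\circ\Lambda^2df|_1=\tr(\RR\, C)$, where $C=\Lambda^2df\circ O$ for a linear isometry $O$. In an eigenbasis of $\RR$, we obtain $\sum K_i\langle Ce_i,e_i\rangle=\sum K_i$. As $\|C\|\leq1$ and $K_i>0$, this forces $C=\Id$. All products of two singular values of $df$ equal $1$, so $f$ is a local isometry. It is then a covering of $S^3$, hence an isometry.

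It remains to see that the hypotheses are open. If $g'$ is $C^2$ close to $g$, we trivialize both spinor bundles by means of $C^2$ close orthonormal frames. The connections $\nabla'^{\pm1}$ of $g'$ are then $C^1$ close to $\nabla^{\pm1}$. By compactness, the given path from $\nabla^1$ to $u^*\nabla^{-1}$ is strictly dominated for $g'$ as well, and so are the line segments from $\nabla'^{\pm1}$ to $\nabla^{\pm1}$.
\end{proof}

\begin{exa}\label{exa:round}
On the unit sphere, $\nabla^1$ and $\nabla^{-1}$ are flat and hence gauge equivalent. We recover the spectral flow proof of Llarull's theorem in dimension $3$ \cite{LSW23}.
\end{exa}

The loop also yields examples in higher odd dimensions.

\begin{cor}\label{cor:product}
Let $g$ satisfy the hypotheses of Theorem $\ref{thm:crit}$. Let $Z$ be a closed connected spin manifold with non-negative curvature operator and $\chi(Z)\neq0$. Then $(S^3,g)\times Z$ is area-extremal.
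\end{cor}
\begin{proof}
Let $f=(f_1,f_2)$ be area non-increasing and satisfy (\ref{eq:comp}). We tensor the pull-back of the loop under $f_1$ with $f_2^*\Sigma^+Z$ and with $f_2^*\Sigma^-Z$. By Theorem \ref{thm:aps} and Lemma \ref{lem:degree}, the two spectral flows differ by $\pm\chi(Z)\deg f$. Some twisted Dirac operator thus has a kernel.

A connection of the loop has curvature $F=\sum_{k=1}^3\omega_k\otimes\xi_k$, with decomposable unit $2$-forms $\omega_k$ and $\sum|\xi_k|=|F|_1$. The forms $f_1^*\omega_k$ are decomposable of length at most $1$, so they act on spinors with norm at most $1$. Hence the first factor contributes at least $-\frac14\Scal_g\circ f_1$ to the Schr\"odinger-Lichnerowicz formula. The second contributes at least $-\frac14\Scal_Z\circ f_2$, by the estimate of \cite[\S1]{GS02} for area non-increasing maps into manifolds with non-negative curvature operator. The harmonic spinor is therefore parallel, and equality holds in (\ref{eq:comp}).
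\end{proof}

\section{Spherical cone metrics -- area-rigid metrics on the sphere}

\subsection{Preparations}
Let $K\subset S^3$ be a knot and $0<\alpha<2\pi$. A \emph{spherical cone metric} of angle $\alpha$ along $K$ is a metric $h$ of constant curvature $1$ on $S^3\setminus K$ that has the form
\[
h\ =\ dr^2+\sin^2r\,du^2+\cos^2r\,dv^2,\qquad 0<r<r_0<\tfrac\pi2,
\]
on a tubular neighbourhood $U=\{r<r_0\}$ of $K$. The pair $(u,v)$ lies in $\R^2$ modulo the lattice spanned by the meridian $(\alpha,0)$ and a vector $(\tau,\ell)$ with $\ell>0$. We may assume that $(r,u,v)$ is positively oriented. Cone metrics of curvature $k^2>0$ arise by scaling. Euclidean ones are flat, with the model $dr^2+r^2du^2+dv^2$.

We restrict the spin structure of $S^3$ to the knot complement. For a cone metric of curvature $k^2$, the connections $\nabla^{\pm k}$ are flat by (\ref{eq:Ft}). Their holonomy representations
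\[
\rho_\pm:\ \pi_1(S^3\setminus K)\ \longrightarrow\ \SU(2)
\]
are not affected by scaling. For any representation $\rho$, we define $\theta(\rho)\in[0,\pi]$ by requiring that a meridian has trace $2\cos\theta(\rho)$.

To smooth a spherical cone metric, fix $0<\varepsilon<r_0/3$. Choose a smooth non-increasing function $\varphi(r)$ with
\[
\varphi=2\pi/\alpha\ \text{ near } 0,\qquad \varphi=1\ \text{ for } r\geq\varepsilon,\qquad |\partial_r\varphi|\tan r\leq\tfrac14 .
\]
Such a function exists because $\int_0^\varepsilon\cot r\,dr=\infty$.

\begin{dfn}
The \emph{smoothing} $g_\varepsilon$ of $h$ is obtained by replacing $dr^2$ with $\varphi^{-2}dr^2$ on $U$.
\end{dfn}

Put $\varrho:=\int_0^r dr/\varphi$, $a:=\sin r$, $b:=\cos r$, and let a prime denote $d/d\varrho$. Then $g_\varepsilon=d\varrho^2+a^2du^2+b^2dv^2$. Near $K$ we have $r=2\pi\varrho/\alpha$, so $g_\varepsilon$ is smooth across $K$, with polar coordinates $(\varrho,2\pi u/\alpha)$ in the normal direction. Its curvature operator is diagonal, with eigenvalues
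\[
-\frac{a''}a=\varphi^2-\varphi\,\partial_r\varphi\cot r,\qquad
-\frac{b''}b=\varphi^2+\varphi\,\partial_r\varphi\tan r,\qquad
-\frac{a'b'}{ab}=\varphi^2 .
\]
Each of them is at least $\varphi(\varphi-\frac14)\geq\frac34$.

\subsection{Representations of the knot group and the corresponding connections}

\begin{thm}\label{thm:knot}
Let $h$ be a spherical cone metric of angle $\alpha$ along a knot. Then $\theta(\rho_\pm)=\pi-\alpha/2$. Assume that $\rho_+$ and $\rho_-$ are joined by a continuous path of representations with
\[
0\ <\ \theta\ \leq\ \pi-\alpha/2 .
\]
Then $g_\varepsilon$ satisfies the hypotheses of Theorem $\ref{thm:crit}$ for all sufficiently small $\varepsilon$.
\end{thm}

The proof rests on two lemmas. The first one makes the connections $\nabla^{\pm1}$ of $g_\varepsilon$ abelian near the knot. We write $W:=S^3\setminus\{r\leq r_0/2\}$, and $\Delta\subset U$ denotes a meridian disc $\{v=\mathrm{const}\}$, oriented by $d\varrho\wedge du$.

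\begin{lem}\label{lem:abelian}
For small $\varepsilon$, there are connections $\nabla_\pm\sim\nabla^{\pm1}$ with the following properties:
\begin{enumerate}
\item $\nabla_\pm=\nabla^{\pm1}$ on $W$.
\item Over $U$, the connection $\nabla_\pm$ preserves a unit vector field $n_\pm$. Its curvature there is $\varpi_\pm\otimes c(n_\pm)$ for a closed $2$-form $\varpi_\pm$ with $\int_\Delta\varpi_\pm=\alpha-2\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $t=\pm1$. We describe connections by their action on $TS^3\cong\su(\Sigma)$. Suppose that in an oriented orthonormal frame on $U\setminus K$, a connection reads
\[
d+(R\,d\varrho+P\,du+Q\,dv)\times
\]
with $\R^3$-valued functions $P,Q,R$ of $\varrho$. Its curvature is then
\begin{equation}\label{eq:PQR}
F(\partial_\varrho,\partial_u)=P'+R\times P,\quad
F(\partial_\varrho,\partial_v)=Q'+R\times Q,\quad
F(\partial_u,\partial_v)=P\times Q.
\end{equation}

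\underline{Step 1: The radial gauge.}
In the frame $E_1=\partial_\varrho$, $E_2=\partial_u/a$, $E_3=\partial_v/b$, the connection $\nabla^t$ has $R=(t,0,0)$, $P=(0,ta,a')$ and $Q=(0,-b',tb)$. We pass to the frame
\[
f_1=E_1,\qquad f_2=\cos\varrho\,E_2-t\sin\varrho\,E_3,\qquad f_3=\cos\varrho\,E_3+t\sin\varrho\,E_2.
\]
In this frame $R=0$, $P=(0,P_2,P_3)$ and $Q=(0,Q_2,Q_3)$, where
\begin{align*}
P_2&=t(a\cos\varrho-a'\sin\varrho),& P_3&=a\sin\varrho+a'\cos\varrho,\\
Q_2&=-b'\cos\varrho-b\sin\varrho,& Q_3&=t(b\cos\varrho-b'\sin\varrho).
\end{align*}
The $E_i$ diagonalize $\RR$, so (\ref{eq:curv}) gives
\begin{equation}\label{eq:sum}
\frac{|P'|}a+\frac{|Q'|}b+\frac{|P\times Q|}{ab}\ =\ \sum_i|K_i-1|\ <\ \tfrac12\Scal .
\end{equation}
For $r\geq\varepsilon$, the difference $\delta:=r-\varrho$ is a constant in $(0,\varepsilon)$. There we have $P=(0,t\sin\delta,\cos\delta)$ and $Q=tP$.

\underline{Step 2: The deformation.}
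Fix a smooth function $\zeta(r)\in[0,1]$, independent of $\varepsilon$, with $\zeta=1$ for $r\leq r_0/3$ and $\zeta=0$ for $r\geq r_0/2$. For $s\in[0,1]$, put
\[
P^s:=(0,(1-s\zeta)P_2,P_3),\qquad Q^s:=(0,(1-s\zeta)Q_2,Q_3).
\]
For $r\geq\varepsilon$, let $n^s:=P^s/|P^s|$ and $R^s:=-n^s\times(n^s)'$. The function $R^s$ is supported in the collar $r_0/3\leq r\leq r_0/2$, and we extend it by zero. These data define a path of connections that starts at $\nabla^t$ and is constant on $W$.

The connections are smooth along $K$. Indeed, near $K$ they differ from $\nabla^t$ by $-s(P_2\,du+Q_2\,dv)\otimes f_2$. The functions $P_2$ and $Q_2$ are odd in $\varrho$ there, and $P_2'=-t(a+a'')\sin\varrho=O(\varrho^2)$. Thus $P_2/\varrho^3$ and $Q_2/\varrho$ are smooth even functions. Since $\varrho^2du$, $dv$ and $\varrho f_2$ are smooth on $U$, so is the difference. The vector field $f_3$ is smooth on $U$ as well.

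\underline{Step 3: The curvature.}
For $r\leq r_0/3$, the factor $1-s\zeta$ is a constant in $[0,1]$. None of the three terms on the left of (\ref{eq:sum}) increases, and (\ref{eq:columns}) gives strict domination.

On the collar, $Q^s=tP^s$ and $(n^s)'+R^s\times n^s=0$. By (\ref{eq:PQR}),
\[
|F|_1\ \leq\ \big||P^s|'\big|\Big(\frac1{\sin r}+\frac1{\cos r}\Big)\ \leq\ |\zeta'|\,\varepsilon\,\Big(\frac1{\sin r}+\frac1{\cos r}\Big).
\]
For small $\varepsilon$, this is less than $\frac12\Scal=3$.

\underline{Step 4: The end point.}
Let $s=1$. Define $n:=f_3$ for $r\leq r_0/3$ and $n:=n^1$ for $r\geq\varepsilon$; the two definitions agree on the overlap. Then $P^1=p\,n$ and $Q^1=q\,n$ for functions $p,q$ of $\varrho$, and $n$ is parallel on $U$. The curvature is $\varpi\otimes c(n)$ with $\varpi=dp\wedge du+dq\wedge dv$. As $p=a'(0)=2\pi/\alpha$ on $K$ and $p=1$ near $\partial U$, we get $\int_\Delta\varpi=\alpha-2\pi$.
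\end{proof}

Let $L_\pm\to U$ be the eigenbundle of $c(n_\pm)$ with eigenvalue $i/2$. It has curvature $\frac i2\varpi_\pm$, so its holonomy around a meridian in $U\cap W$ is
\[
\exp\Big(-\frac i2\int_\Delta\varpi_\pm\Big)\ =\ e^{i\theta_0},\qquad\theta_0:=\pi-\alpha/2 .
\]
This proves $\theta(\rho_\pm)=\theta_0$. The second lemma extends flat connections over the solid torus in an abelian way, as in the computation of Chern-Simons invariants by Kirk and Klassen \cite{KK90}.

\begin{lem}\label{lem:path}
Let $\rho_\sigma$, $\sigma\in[0,1]$, be a continuous path of representations from $\rho_+$ to $\rho_-$ with $0<\theta(\rho_\sigma)\leq\theta_0$. Then $\nabla_+\sim\nabla_-$.
\end{lem}
\begin{proof}
Consider the flat bundle over $W$ with holonomy $\rho_\sigma$. The group $\pi_1(U\cap W)$ is abelian, and the meridian has two distinct eigenvalues. Over $U\cap W$, the bundle therefore splits into flat line bundles $L_\sigma\oplus L_\sigma^*$, where the meridian acts on $L_\sigma$ by $e^{i\theta(\rho_\sigma)}$. The splitting is continuous in $\sigma$. On $U$, we define the closed $2$-form
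\[
\varpi_\sigma\ :=\ \frac{\theta(\rho_\sigma)}{\theta_0}\big((1-\sigma)\varpi_++\sigma\varpi_-\big).
\]
It vanishes on $U\cap W$, and $\int_\Delta\varpi_\sigma=-2\theta(\rho_\sigma)$.

Since $H^2(U;\R)=0$, we can write $\frac12\varpi_\sigma=d\beta_\sigma$ with $\beta_\sigma$ continuous in $\sigma$. The connection $d+i\beta_\sigma$ on $U\times\C$ is flat over $U\cap W$ and has the same meridian holonomy as $L_\sigma$. After adding a continuously varying multiple of $dv$ to $\beta_\sigma$, the holonomies along a longitude agree, too. We may thus extend $L_\sigma\oplus L_\sigma^*$ with its connection over $U$. This gives a continuous family of $\SU(2)$ bundles with connection over $S^3$, and after trivializing it, a path of connections. They are flat on $W$, and on $U$ they satisfy
\[
|F|_1\ =\ |\varpi_\sigma|\ \leq\ \max(|\varpi_+|,|\varpi_-|)\ <\ \tfrac12\Scal .
\]

For $\sigma=0$, the extended line bundle has the same curvature as $L_+$, and the two are isomorphic over $U\cap W$. This parallel isomorphism extends to $U$, because $\pi_1(U\cap W)\to\pi_1(U)$ is onto. The path therefore starts at a gauge transform of $\nabla_+$. In the same way, it ends at a gauge transform of $\nabla_-$.
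\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:knot}$]
The sectional curvature of $g_\varepsilon$ is at least $\frac34$. Lemmas \ref{lem:abelian} and \ref{lem:path} give $\nabla^1\sim\nabla_+\sim\nabla_-\sim\nabla^{-1}$.
\end{proof}

\subsection{Two-bridge knots}
The double cover of $S^3$ branched over a two-bridge knot is a lens space, so such a knot carries a spherical cone metric of angle $\pi$. The following result describes what happens when the angle decreases.

\begin{thm}[\cite{P04}, \cite{P98}, \cite{PW07}; \cite{HLM95} for the figure-eight knot]\label{thm:cone}
Let $K$ be a hyperbolic two-bridge knot. There are an angle $\alpha_0\in[2\pi/3,\pi)$ and cone metrics $h_\alpha$ along $K$ of angle $\alpha\in[\alpha_0,\pi]$ and constant curvature $k_\alpha^2$, with $k_{\alpha_0}=0$ and $k_\alpha>0$ for $\alpha>\alpha_0$. Suitably scaled, they depend continuously on $\alpha\in[\alpha_0,\pi]$ in the $C^\infty$ topology on compact subsets of $S^3\setminus K$. For the figure-eight knot, $\alpha_0=2\pi/3$.
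\end{thm}

\begin{thm}\label{thm:twobridge}
Let $K$ be a hyperbolic two-bridge knot, let $\alpha\in(\alpha_0,\pi]$, and let $g_\varepsilon$ be a smoothing of the spherical cone metric $k_\alpha^2h_\alpha$. For small $\varepsilon$, all metrics in a $C^2$ neighbourhood of $g_\varepsilon$ have positive sectional curvature and are area-rigid.
\end{thm}
\begin{proof}
Let $\rho_\pm(\beta)$ be the representations of $h_\beta$, for $\beta\in[\alpha_0,\pi]$. They are continuous in $\beta$, and $\rho_+(\alpha_0)=\rho_-(\alpha_0)$ because $k_{\alpha_0}=0$. Theorem \ref{thm:knot} and continuity give $\theta(\rho_\pm(\beta))=\pi-\beta/2$.

Let $\kappa:\pi_1(S^3\setminus K)\to\{\pm1\}$ be the character sending meridians to $-1$. Then $\theta(\kappa\rho)=\pi-\theta(\rho)$. The group of a two-bridge knot is generated by two meridians. If $\theta(\rho)=\pi/2$, their images are imaginary unit quaternions. Conjugation by an imaginary unit quaternion orthogonal to both changes the sign of both. Hence $\rho_\pm(\pi)$ is conjugate to $\kappa\rho_\pm(\pi)$, and the two are joined by a path of conjugates. We concatenate the following paths:

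\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
representations & $\beta$ runs & value of $\theta$\\
\hline
$\rho_+(\beta)$ & from $\alpha$ to $\pi$ & $\pi-\beta/2$\\
conjugates of $\rho_+(\pi)$ & & $\pi/2$\\
$\kappa\rho_+(\beta)$ & from $\pi$ to $\alpha_0$ & $\beta/2$\\
$\kappa\rho_-(\beta)$ & from $\alpha_0$ to $\pi$ & $\beta/2$\\
conjugates of $\rho_-(\pi)$ & & $\pi/2$\\
$\rho_-(\beta)$ & from $\pi$ to $\alpha$ & $\pi-\beta/2$\\
\hline
\end{tabular}
\end{center}
\medskip

All values of $\theta$ lie in $(0,\pi-\alpha/2]$. The claim follows from Theorems \ref{thm:knot} and \ref{thm:crit}.
\end{proof}

\section{The figure-eight knot -- metrics without a path to a flat connection}

\subsection{Preparations}
From now on, $K$ is the figure-eight knot. Its group is generated by two meridians,
\[
\pi_1(S^3\setminus K)\ =\ \langle\, x,y\ |\ wx=yw\,\rangle,\qquad w=x^{-1}yxy^{-1}.
\]
The $\SU(2)$ representations of this group are well known (\cite{Bu90}, \cite{Kl91}). We derive the one fact we need, using Riley's normal form \cite{Ri84}.

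\begin{lem}\label{lem:gap}
An abelian representation $\rho$ in $\SU(2)$ has $\tr\rho(xy^{-1})=2$, and a non-abelian one has $\tr\rho(xy^{-1})<1$. The representation $\rho_+(\alpha_0)=\rho_-(\alpha_0)$ of the Euclidean cone metric is non-abelian.
\end{lem}
\begin{proof}
Since $x$ and $y$ are conjugate, $\rho(x)=\rho(y)$ in the abelian case. Otherwise $\rho$ is irreducible. With $m=e^{i\theta(\rho)}$, a suitable basis of $\C^2$ then gives
\[
\rho(x)=\begin{bmatrix}m&1\\0&m^{-1}\end{bmatrix},\qquad
\rho(y)=\begin{bmatrix}m&0\\1+z&m^{-1}\end{bmatrix}.
\]
Here $\tr\rho(xy^{-1})=1-z$, so $z$ is real. The first row of $\rho(w)$ is
\[
(w_{11},w_{12})=\big(z^2+(1+z)m^{-2},\ -zm-m^{-1}\big).
\]
The upper right entry of the relation reads $w_{11}+(m^{-1}-m)w_{12}=0$, that is,
\begin{equation}\label{eq:riley}
z^2-(1-2\cos2\theta)\,z+1\ =\ 0 .
\end{equation}
Thus $z\neq0$ and $z+1/z\geq-1$, which implies $z>0$.

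Suppose that the holonomy of the Euclidean cone metric were abelian. It would be generated by a meridian, which fixes $\partial_v$. Then $dv$ would extend from $U$ to a closed $1$-form on $S^3$, parallel off $K$. This contradicts $\int_Kdv=\ell\neq0$.
\end{proof}

\begin{NB}
Equation (\ref{eq:riley}) describes the circle $(2\cos\theta)^2+(\sqrt z-1/\sqrt z)^2=1$. The Euclidean holonomy is the point where $\theta$ takes its maximum $2\pi/3$. The path in the proof of Theorem \ref{thm:twobridge} passes through the opposite point, where $\theta=\pi/3$.
\end{NB}

\subsection{Area rigidity without flat connections}

\begin{thm}\label{thm:main}
For every $\lambda\geq1$, there is a non-empty $C^2$ open set $\mathcal U_\lambda$ of metrics of positive sectional curvature on $S^3$ such that every $g\in\mathcal U_\lambda$ has the following properties:
\begin{enumerate}
\item $(S^3,g)$ is area-rigid.
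\item No path of $\SU(2)$ connections satisfying $|F|_1\leq\frac\lambda2\Scal_g$ joins $\nabla^g$ to a flat connection.
\end{enumerate}
\end{thm}
\begin{proof}
Represent $x$ and $y$ by smooth based loops in $S^3\setminus K$. The loop $wxw^{-1}y^{-1}$ bounds a piecewise smooth singular disc $\mathcal D$ in $S^3\setminus K$, which we fix. For a connection $\nabla$, let $X,Y\in\SU(2)$ be its holonomies along $x,y$, and put $T(\nabla):=\tr(XY^{-1})$. Its holonomy along $\partial\mathcal D$ is the word $\mathrm{rel}(X,Y)$ obtained by inserting $X,Y$ into $wxw^{-1}y^{-1}$.

By Lemma \ref{lem:gap}, no pair with $\tr(XY^{-1})=1$ satisfies $\mathrm{rel}(X,Y)=\Id$. Compactness of $\SU(2)^2$ gives an $\eta>0$ such that
\begin{equation}\label{eq:eta}
\tr(XY^{-1})=1\quad\Longrightarrow\quad\|\mathrm{rel}(X,Y)-\Id\|\geq\eta .
\end{equation}
Consider the metrics $g$ with
\begin{equation}\label{eq:open}
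\frac\lambda4\int_{\mathcal D}\Scal_g\,dA_g\ <\ \eta,\qquad T(\nabla^g)\ <\ 1 .
\end{equation}
These conditions are scale invariant and $C^2$ open, and they involve $g$ only near $\mathcal D$. The Euclidean cone metric satisfies them by Lemma \ref{lem:gap}. By Theorem \ref{thm:cone}, so does $h_\alpha$ for some $\alpha>\alpha_0$. They also hold for the smoothing $g_\varepsilon$ of $k_\alpha^2h_\alpha$, once the tube $\{r\leq\varepsilon\}$ misses $\mathcal D$. By Theorem \ref{thm:twobridge}, we can choose $\varepsilon$ and a neighbourhood $\mathcal U_\lambda$ of $g_\varepsilon$ that consists of positively curved, area-rigid metrics satisfying (\ref{eq:open}).

Let $g\in\mathcal U_\lambda$, and let $\nabla$ satisfy $|F|_1\leq\frac\lambda2\Scal_g$. When a disc is swept out by based loops, the derivative of their holonomy is an integral of conjugates of the curvature. The holonomy along the boundary therefore differs from the identity by at most the integral of the operator norm of $F$. In our normalization,
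\[
\|\mathrm{rel}(X,Y)-\Id\|\ \leq\ \frac12\int_{\mathcal D}|F|_1\,dA_g\ \leq\ \frac\lambda4\int_{\mathcal D}\Scal_g\,dA_g\ <\ \eta .
\]
Hence $T(\nabla)\neq1$ by (\ref{eq:eta}). Along a path of such connections starting at $\nabla^g$, the continuous function $T$ stays below $1$. A flat connection on $S^3$ has trivial holonomy, and thus $T=2$.
\end{proof}

\subsection{Gauss maps and generalized Killing spinors}
The Gauss map $\gamma$ of a convex hypersurface in $\R^4$ has degree one and satisfies $|\Lambda^2d\gamma|_1=\frac12\Scal$. Any map of non-zero degree with $|\Lambda^2d\gamma|_1\leq\frac12\Scal$ would serve equally well for proving area-extremality. A convex hypersurface also carries a generalized Killing spinor \cite{BGM05}, that is, a non-zero solution of $\nabla^g_X\psi=c(AX)\psi$ with $A$ symmetric, and in this case $A$ is semidefinite. Neither object exists for the metrics just constructed.

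\begin{cor}\label{cor:gauss}
Let $g\in\mathcal U_1$.
\begin{enumerate}
\item Every smooth map $\gamma$ from $(S^3,g)$ to the unit sphere $S^3$ with $|\Lambda^2d\gamma|_1\leq\frac12\Scal_g$ has degree zero.
\item $(S^3,g)$ has no generalized Killing spinor whose endomorphism $A$ is semidefinite at every point.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $\hat\nabla^t$, $t\in[-1,1]$, be the loop of the unit sphere from Example \ref{exa:round}. The curvature of $\gamma^*\hat\nabla^t$ satisfies $|F|_1=(1-t^2)|\Lambda^2d\gamma|_1$. This connection is thus dominated, and strictly so for $t\neq0$. If $\deg\gamma\neq0$, the spectral flow on $(S^3,g)$ is non-zero. Lemma \ref{lem:lich} then provides a non-zero parallel section for $\nabla^g\otimes\gamma^*\hat\nabla^0$. Since $\Sigma\cong\Sigma^*$, this is a parallel homomorphism from $(\Sigma,\nabla^g)$ to the pull-back bundle. Its kernel is a proper parallel subbundle of $\Sigma$, hence zero, because the curvature of $\nabla^g$ spans $\su(2)$. So $\gamma^*\hat\nabla^0$ is gauge equivalent to $\nabla^g$. The path $\gamma^*\hat\nabla^t$, $t\in[0,1]$, now contradicts Theorem \ref{thm:main}.

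(2) Suppose that such a spinor exists. The $\SU(2)$ connection $\nabla^g_X-c(AX)$ has a non-zero parallel section, so it is flat. By (\ref{eq:curv}), this means $dA=\cof A-\RR$. The symmetry of $A$ gives $\tr dA=0$, and hence $\tr\cof A=\frac12\Scal_g$. For $t\in[0,1]$, the curvature of $\nabla^g_X-t\,c(AX)$ corresponds to the endomorphism
\[
\RR-t^2\cof A+t\,dA\ =\ (1-t)\,\RR+t(1-t)\cof A .
\]
As $A$ is semidefinite, $\cof A\geq0$. This endomorphism is therefore positive semidefinite, and $|F|_1$ equals its trace $\frac12(1-t^2)\Scal_g$. We have joined $\nabla^g$ to a flat connection through dominated ones, again in contradiction to Theorem \ref{thm:main}.
\end{proof}

\begin{NB}
For any metric on $S^3$ with sectional curvature greater than $\frac12$, the connections $\nabla^{\pm1}$ are strictly dominated. We do not know whether $\nabla^1\sim\nabla^{-1}$ always holds. By Theorem \ref{thm:crit}, this would prove Gromov's conjecture on $S^3$. Theorem \ref{thm:main} shows that it cannot be established by joining both connections to a flat $\SU(2)$ connection.
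\end{NB}

\end{document}
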